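\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
{\large\textbf{Selection accelerates the loss of allelic diversity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
In a neutral population whose founders carry distinct alleles, the number of surviving alleles evolves like the block counting process of the Kingman coalescent. We give each founder an arbitrary heritable fitness and show that the neutral population is extremal. In the Wright--Fisher diffusion, for any number of alleles and any strength of genic selection, the number of alleles present at time $t$ is smaller in the Laplace transform order than in the neutral model with equal initial frequencies. In particular, the fixation time is stochastically smaller than the height of the Kingman coalescent, and the mean number of alleles never exceeds its neutral value. We also prove that (1) an allele conditioned to fix does so stochastically faster than a neutral allele, whatever its competitors are; (2) selection on standing variation always shortens the lifetime of a fully linked neutral polymorphism that starts in linkage equilibrium. The main tool is an inequality which replaces the moment duality with the Kingman coalescent.

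\section{Introduction}

Consider a population of constant size, without mutation, in which each founder carries its own allele. Alleles disappear as time passes, until one of them is fixed. The process $(A_t;t\ge0)$ counting the alleles still present is called the \emph{extinction process}. Achaz, Lambert and Schertzer \cite[Theorem 2.1]{ALS} proved that in the neutral Moran model it has the law of the block counting process of the Kingman coalescent. In the large population limit, the fixation time therefore has mean $2$ in coalescent units, and about $2/t$ alleles survive to a small time $t$.

Here we drop neutrality. Each allele receives a fitness, which depends neither on time nor on the allele frequencies. It is a long-standing belief, going back at least to the theory of hitchhiking \cite{MSH}, that selection of this kind removes diversity faster than genetic drift alone. The belief is hard to confirm, because the effect on genealogies vanishes at first order in the strength of selection \cite{KN}, and because the dual process is no longer a coalescent.

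The rigorous comparisons that we know of concern two fitness classes. For two alleles the frequency is a one-dimensional diffusion, and it is classical that selection of either sign shortens the conditional fixation time \cite{MK}. For two types with mutation, Depperschmidt, Greven and Pfaffelhuber \cite{DGP} compared the Laplace transform of the genealogical distance of a pair with its neutral value, for small selection coefficients. Grieshammer \cite{Gr} then proved stochastic domination of this distance in large two-type populations. With three or more classes, alleles interfere through the mean fitness: helping a weak allele can hurt a strong one, and thereby help a third. One-dimensional comparison arguments no longer apply.

We address the following two questions.
\begin{itemize}
\item[(1)] Can some assignment of fitnesses delay fixation beyond the time to the most recent common ancestor in the Kingman coalescent?
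\item[(2)] Can some assignment of fitnesses keep more alleles alive, on average, than the neutral model does?
\end{itemize}
Both answers are `no', with no restriction on the number of alleles or on the strength of selection. They follow from a single statement (Theorems \ref{t:main} and \ref{t:inf}): if $K_t$ is the number of blocks of the Kingman coalescent at time $t$, then
\[
\E\big[y^{A_t}\big]\ \ge\ \E\big[y^{K_t}\big]\qquad t>0,\ y\in[0,1].
\]
The neutral identity of \cite{ALS} shows that this bound is attained. We also extend the two-allele result on conditional fixation times to any number of alleles (Theorem \ref{t:cond}).

The idea of the proof is as follows. The neutral duality tests the population by sampling $m$ individuals. We test it instead by splitting it into $m$ isolated islands of equal size, letting each island run to fixation, and recording the $m$ winners. The resulting functions of the allele frequencies satisfy the backward equations of the Kingman coalescent as \emph{inequalities} (Theorem \ref{t:dual} and Section \ref{s:proof}).

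To check these inequalities we use the classical elliptic coordinates of the Neumann problem (see \cite{Mo}), which are also the interlacing sequences of Kerov \cite{Ke}. In these coordinates the fixation probabilities are explicit products. Exact multi-allele fixation probabilities are the subject of recent work of Yuzbashyan, Feigel and Morozov \cite{YFM}; see \cite{BWM} for weak selection. We derive the formula that we need and claim no novelty for it. The contribution of this paper lies in the comparison theorems and in the two inequalities behind them, Propositions \ref{p:inter} and \ref{p:drift}.

The Laplace transform order is weaker than the stochastic order. We obtain stochastic domination for the last extinction time, but not for the earlier ones; see Conjecture \ref{c:open}.

Sections \ref{s:fin} and \ref{s:gen} present the results, first for finitely many alleles and then for infinitely many alleles and for linked loci. The main proofs occupy Sections \ref{s:coord}--\ref{s:proof}. We write $[N]=\{1,\ldots,N\}$ and $\lambda_m=m(m-1)/2$. For a vector $x$ and $I\subset[N]$ we set $x_I=\sum_{i\in I}x_i$.

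\section{The case of finitely many alleles}\label{s:fin}

\subsection{The Wright--Fisher diffusion and the Kingman coalescent}
Fix $N\ge2$ and a fitness vector $s\in\R^N$. Let $\Delta$ be the simplex of probability vectors on $[N]$, and let $\bar s=\bar s(x)=\sum_i x_is_i$ be the mean fitness. Under $\P^s_x$, the process $X$ is the diffusion on $\Delta$ started at $x$ with generator
\[
\cL^s=\cL^0+\cS,\qquad
\cL^0=\frac12\sum_{i,l}x_i(\delta_{il}-x_l)\,\partial_{x_i}\partial_{x_l},\qquad
\cS=\sum_i x_i(s_i-\bar s)\,\partial_{x_i}.
\]
See \cite[Chapters 8 and 10]{EK86}. It describes a haploid population of large size $M$, with time counted in units of $M$ generations and selection coefficients $s_i/M$. An allele which is lost never returns. Alleles with the same fitness can be merged, and the result is again a diffusion of this form. Define
\[
A_t=\#\{i:X_i(t)>0\},\qquad T=\inf\{t\ge0:A_t=1\}.
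\]

Under $\P^0_x$, the time $T$ is a.s. finite. By Girsanov's theorem, the density of $\P_x^s$ with respect to $\P_x^0$ on the time interval $[0,t]$ is
\begin{equation}\label{e:girs}
\exp\Big(\bar s(X(t))-\bar s(x)-\frac12\int_0^t\sum_iX_i(r)\big(s_i-\bar s(X(r))\big)^2\,dr\Big).
\end{equation}
This density is bounded by $\exp(\max s-\min s)$ and is constant after time $T$. Hence $\P_x^s$ and $\P_x^0$ are equivalent on the whole path space, and
\begin{equation}\label{e:tv}
s\mapsto\P^s_x\ \text{ is continuous in total variation.}
\end{equation}

Let $(K_t;t>0)$ be the block counting process of the Kingman coalescent \cite{Ki}. It is the pure death process started from infinity which jumps from $m$ to $m-1$ at rate $\lambda_m$. Recall from \cite{Ta} that
\[
\E[K_t]=\sum_{m\ge1}(2m-1)e^{-\lambda_mt}.
\]
Jensen's inequality applied to $\frac{d}{dt}\E[K_t]=-\E[\lambda_{K_t}]$ gives $\E[K_t]\le1+2/t$. The neutral moment duality gives
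\begin{equation}\label{e:neutral}
\P^0_x\big(X_I(t)=1\big)=\E\big[x_I^{K_t}\big]\qquad I\subset[N],\ t>0.
\end{equation}

\subsection{The extinction process}
Write $\mathbf e=(1/N,\ldots,1/N)$. Our main result says that equal fitnesses and equal frequencies give the slowest loss of alleles.

\begin{teo}\label{t:main}
For all $s\in\R^N$, $x\in\Delta$, $t>0$ and $y\in[0,1]$,
\[
\E^s_x\big[y^{A_t}\big]\ \ge\ \E^0_{\mathbf e}\big[y^{A_t}\big]\ \ge\ \E\big[y^{K_t}\big].
\]
\end{teo}

\begin{cor}\label{c:main}
For all $s\in\R^N$, $x\in\Delta$ and $t>0$,
\begin{enumerate}
\item $\P^s_x(T>t)\le\P^0_{\mathbf e}(T>t)\le\P(K_t\ge2)$;
\item $\E^s_x[T]\le-2(N-1)\log(1-1/N)<2$;
\item $\E^s_x[A_t]\le\E^0_{\mathbf e}[A_t]\le\E[K_t]\le1+2/t$.
\end{enumerate}
\end{cor}

Both statements are proved in Section \ref{s:proof}. The middle expression in (2) is Littler's value of $\E^0_{\mathbf e}[T]$ \cite{Li}.

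\begin{rmk}
The neutral process in Theorem \ref{t:main} cannot be started from $x$ in place of $\mathbf e$. Already for $N=2$, a small advantage given to the rarer allele increases the mean of $T$.
\end{rmk}

\subsection{Conditioning on the winner}
Once we condition on the allele that fixes, the comparison does hold at equal initial conditions.

\begin{teo}\label{t:cond}
Let $s\in\R^N$, $x\in\Delta$ and $x_i>0$. For all $t>0$,
\[
\P^s_x(T\le t\mid i\text{ fixes})\ \ge\ \P^0_x(T\le t\mid i\text{ fixes})\ =\ \E\big[x_i^{K_t-1}\big].
\]
\end{teo}

The proof is in Section \ref{s:cond}. Thus the neutral conditional mean $-2(1-x_i)\log(1-x_i)/x_i$ of Kimura and Ohta \cite{KO} is an upper bound under any genic selection. No interference from other alleles can slow the eventual winner below the neutral pace.

\subsection{A duality inequality}
For $w>0$, let
\[
u_i(x,w)=\P_x^{ws}(i\text{ fixes}),\qquad u_I(x,w)=\sum_{i\in I}u_i(x,w).
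\]
Multiplying $s$ by $w$ amounts to multiplying the population size by $w$. So $u_I(x,1/m)^m$ is the probability that, after a split into $m$ isolated islands of equal size and composition $x$, every island fixes an allele of $I$.

\begin{teo}\label{t:dual}
For all $s\in\R^N$, $x\in\Delta$, $I\subset[N]$ and $t>0$,
\[
\P^s_x\big(X_I(t)=1\big)\ \ge\ \E\Big[u_I\big(x,1/K_t\big)^{K_t}\Big].
\]
\end{teo}

For $s=0$ the two sides are equal, by \eqref{e:neutral}. For every $s$ they have the same limit as $t\to\infty$. Theorem \ref{t:dual} is proved in Section \ref{s:proof}, where Theorem \ref{t:main} is deduced from it.

\section{The general case}\label{s:gen}

\subsection{Infinitely many alleles}
We now let each founder of an infinite population carry its own allele, as in \cite{ALS}. Let $s:[0,1]\to\R$ be bounded and measurable. Under $\P^s$, let $X$ be the Fleming--Viot process on $[0,1]$ with unit resampling rate, genic selection $s$ and no mutation, started from Lebesgue measure.

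We use three standard facts \cite{EK93,Ta}. Under $\P^0$, the measure $X(t)$ consists of finitely many atoms, whose number $A_t$ has the law of $K_t$. The density of $\P^s$ with respect to $\P^0$ up to time $t$ is \eqref{e:girs}, with integrals in place of sums. If $s$ is constant on the cells of a finite partition, the masses of the cells form the diffusion of Section \ref{s:fin}.

\begin{teo}\label{t:inf}
For every bounded measurable $s$, all $t>0$ and $y\in[0,1]$,
\[
\E^s\big[y^{A_t}\big]\ge\E\big[y^{K_t}\big].
\]
In particular $\E^s[A_t]\le\E[K_t]$, and the fixation time is stochastically smaller than the time to the most recent common ancestor in the Kingman coalescent.
\end{teo}

\begin{proof}
Let $s^n=2^{-n}\lfloor2^ns\rfloor$. Take the partition generated by the level sets of $s^n$ and the dyadic intervals of length $2^{-n}$. Let $A^n_t$ be the number of its cells charged by $X(t)$. Theorem \ref{t:main} gives $\E^{s^n}[y^{A^n_t}]\ge\E[y^{K_t}]$. Under $\P^0$ we have $A^n_t\to A_t$ a.s., and the densities \eqref{e:girs} for $s^n$ converge boundedly to the density for $s$. So the inequality passes to the limit. The last two assertions follow by letting $y\to1$ and $y\to0$, as in Section \ref{ss:cor}.
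\end{proof}

\subsection{A linked neutral locus}
Return to $N$ selected alleles and add a fully linked neutral locus with alleles $+$ and $-$. The haplotypes $(i,+)$ and $(i,-)$ both have fitness $s_i$. They start in linkage equilibrium, at frequencies $yx_i$ and $(1-y)x_i$. Let $Y_t$ be the total frequency of $+$.

\begin{teo}\label{t:hitch}
For all $s\in\R^N$, $x\in\Delta$, $y\in[0,1]$ and $t>0$,
\[
\P^s(Y_t=1)\ge\P^0(Y_t=1),\qquad \P^s(Y_t=0)\ge\P^0(Y_t=0).
\]
Hence the lifetime of the neutral polymorphism is stochastically shorter than in the absence of selection.
\end{teo}

\begin{proof}
Fix $w$, $x$ and $i$, and mark a fraction $y$ of the carriers of allele $i$. By the merging property, the probability that the marked part fixes does not depend on how the rest of the population is subdivided. It is therefore a nonnegative additive function of $y$, so it equals $y\,u_i(x,w)$. Consequently the set $I$ of haplotypes carrying $+$ has fixation probability $y$ for every $w$. Theorem \ref{t:dual} and \eqref{e:neutral} give $\P^s(Y_t=1)\ge\E[y^{K_t}]=\P^0(Y_t=1)$. Exchanging $+$ and $-$ gives the other inequality.
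\end{proof}

\begin{rmk}
Weak selection can increase linked diversity conditionally on the fate of the selected allele \cite{Ch}. Theorem \ref{t:hitch} concerns the unconditioned process.
\end{rmk}

We end the section with the natural strengthening of Theorem \ref{t:inf}, which we have not been able to prove.

\begin{con}\label{c:open}
For all $s$, $t>0$ and $k\ge2$, $\P^s(A_t\ge k)\le\P(K_t\ge k)$.
\end{con}

Theorem \ref{t:inf} settles the case $k=2$, and shows that the inequality holds after summation over $k$.

\section{The interlacing coordinates}\label{s:coord}

By \eqref{e:tv} and dominated convergence, both sides of the inequalities in Theorems \ref{t:cond} and \ref{t:dual} are continuous in $s$. After relabelling, we may therefore assume in their proofs that
\[
s_1<s_2<\cdots<s_N.
\]
For smooth functions $F,H$ on $\Delta$, set $\Gamma(F,H)=\sum_{i,l}x_i(\delta_{il}-x_l)\partial_{x_i}F\,\partial_{x_l}H$. Then $\cL^s(FH)=F\cL^sH+H\cL^sF+\Gamma(F,H)$.

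\medskip
\noindent{\bf The roots.} For $x\in\Delta$, define $\xi_1\le\cdots\le\xi_{N-1}$ by
\begin{equation}\label{e:G}
G_\zeta(x):=\sum_{i=1}^N\frac{x_i}{\zeta-s_i}=\frac{\prod_{j=1}^{N-1}(\zeta-\xi_j)}{\prod_{i=1}^N(\zeta-s_i)}.
\end{equation}
In the interior of $\Delta$ we have $s_j<\xi_j<s_{j+1}$. Taking residues gives
\begin{equation}\label{e:x}
x_i=\frac{\prod_j(s_i-\xi_j)}{\prod_{l\ne i}(s_i-s_l)},
\end{equation}
so the $\xi_j$ are smooth coordinates on the interior. We write $\partial_j=\partial/\partial\xi_j$, use primes for derivatives in $\zeta$, and set
\[
a_j=-\frac1{G'_{\xi_j}(x)}=\Big(\sum_i\frac{x_i}{(\xi_j-s_i)^2}\Big)^{-1}>0 .
\]

\begin{lem}\label{l:gen}
In the interior of $\Delta$,
\[
\cL^0=\frac12\sum_ja_j\partial_j^2,\qquad \cS=-\sum_ja_j\partial_j,\qquad \Gamma(F,H)=\sum_ja_j\,\partial_jF\,\partial_jH.
\]
Moreover, for every $i$,
\begin{equation}\label{e:sums}
\sum_j\frac{a_j}{s_i-\xi_j}=s_i-\bar s,\qquad \sum_j\frac{a_j}{(s_i-\xi_j)^2}=\frac{1-x_i}{x_i}.
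\end{equation}
\end{lem}

\begin{proof}
For fixed $\zeta\neq\omega$, the functions $G_\zeta$ and $G_\omega$ are linear in $x$. A direct computation gives
\[
\cL^0G_\zeta=0,\qquad \cS G_\zeta=(\zeta-\bar s)G_\zeta-1,\qquad
\Gamma(G_\zeta,G_\omega)=-\frac{G_\zeta-G_\omega}{\zeta-\omega}-G_\zeta G_\omega.
\]
Differentiating the relation $G_{\xi_j(x)}(x)=0$ yields $d\xi_j=a_j\,dG_\zeta|_{\zeta=\xi_j}$. Hence $\cS\xi_j=-a_j$ and
\begin{equation}\label{e:Gxi}
\Gamma(G_\zeta,\xi_j)=-a_j\frac{G_\zeta}{\zeta-\xi_j}.
\end{equation}
The right-hand side tends to $\delta_{jk}$ as $\zeta\to\xi_k$. Thus $\Gamma(\xi_k,\xi_j)=a_j\delta_{jk}$.

Differentiating \eqref{e:Gxi} in $\zeta$ gives $\Gamma(G'_\zeta,\xi_j)|_{\zeta=\xi_j}=-\frac12a_jG''_{\xi_j}$. Now apply $\cL^0$ to $G_{\xi_j(x)}(x)=0$:
\[
0=G'_{\xi_j}\,\cL^0\xi_j+\tfrac12G''_{\xi_j}\,a_j+\Gamma(G'_\zeta,\xi_j)\big|_{\zeta=\xi_j}=G'_{\xi_j}\,\cL^0\xi_j .
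\]
So $\cL^0\xi_j=0$, and the three formulas follow from the chain rule.

Finally, \eqref{e:x} gives $\partial_j\log x_i=-1/(s_i-\xi_j)$. Computing $\cS\log x_i$ and $\Gamma(\log x_i,\log x_i)$ in both systems of coordinates proves \eqref{e:sums}.
\end{proof}

\noindent{\bf Fixation probabilities.} By Lemma \ref{l:gen}, the roots all have the same scale function. This makes $u_i$ explicit.

\begin{prop}\label{p:fix}
Let $w>0$, $t_i=e^{2ws_i}$ and $\tau_j=e^{2w\xi_j}$. Then
\begin{equation}\label{e:u}
u_i(x,w)=\frac{\prod_j(t_i-\tau_j)}{\prod_{l\ne i}(t_i-t_l)}.
\end{equation}
This function is smooth on the closed simplex and satisfies $(\cL^0+w\cS)u_i(\cdot,w)=0$.
\end{prop}

\begin{proof}
Call $p_i$ the right-hand side. Its numerator is $\det(t_i-e^{2wC})$, where $C$ is the companion matrix of $\prod_j(\zeta-\xi_j)$. The coefficients of this polynomial are linear in $x$ by \eqref{e:G}, so $p_i$ is smooth on $\Delta$.

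The factor $t_i-e^{2w\xi_j}$ is annihilated by $\frac12\partial_j^2-w\partial_j$. By Lemma \ref{l:gen}, $(\cL^0+w\cS)p_i=0$ in the interior, and on $\Delta$ by continuity. At the vertex $x_l=1$, the roots are the $s_k$ with $k\ne l$, so $p_i=\delta_{il}$ there. Thus $p_i(X(t))$ is a bounded martingale under $\P_x^{ws}$, and it converges to the indicator that $i$ fixes.
\end{proof}

\noindent{\bf Comparison with the coalescent.} Both remaining proofs use the following elementary lemma.

\begin{lem}\label{l:comp}
Let $W_m:\Delta\to[0,1]$, $m\ge1$, be smooth functions which converge pointwise to $W_\infty$. Assume that $\cL^sW_1=0$ and that, in the interior of $\Delta$,
\begin{equation}\label{e:sub}
\cL^sW_m\ge\lambda_m(W_{m-1}-W_m)\qquad m\ge2.
\end{equation}
Then $\E^s_x[W_\infty(X(t))]\ge\E[W_{K_t}(x)]$ for all $x\in\Delta$ and $t>0$.
\end{lem}

\begin{proof}
By continuity, \eqref{e:sub} holds on all of $\Delta$. Let $K^m$ be the death process with rates $\lambda_\cdot$ started from $m$, and set
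\[
d_m(t)=\E^s_x[W_m(X(t))]-\E[W_{K^m_t}(x)].
\]
Then $d_1=0$ and $d_m(0)=0$. Dynkin's formula for $X$ and the backward equation for $K^m$ give $d_m'\ge\lambda_m(d_{m-1}-d_m)$. By induction, $d_m\ge0$ for all $m$. It remains to let $m\to\infty$, using that $K^m_t$ converges in law to the finite variable $K_t$.
\end{proof}

\section{Proof of Theorem \ref{t:cond}}\label{s:cond}

Write $u=u_i(\cdot,1)$ and take $W_m=u\,x_i^{m-1}$. Then $\cL^sW_1=0$, and $W_m$ converges to the indicator of $\{x_i=1\}$.

Let $x$ be an interior point and put $y_j=s_i-\xi_j$. By \eqref{e:x} and \eqref{e:u},
\[
\partial_j\log x_i=-1/y_j,\qquad \partial_j\log u=1-\coth y_j .
\]
Lemma \ref{l:gen} and the inequality $y\coth y\ge1$ now give
\begin{equation}\label{e:faster}
\cS\log x_i+\Gamma(\log u,\log x_i)=\sum_ja_j\frac{\coth y_j}{y_j}\ \ge\ \sum_j\frac{a_j}{y_j^2}=\frac{1-x_i}{x_i}.
\end{equation}
In words, the drift of $X_i$ conditioned on fixation is at least the neutral conditional drift $1-x_i$. Since $\cL^su=0$, we get for $m\ge2$
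\begin{align*}
\cL^sW_m&=\lambda_{m-1}\,u\,x_i^{m-2}(1-x_i)+(m-1)\,u\,x_i^{m-1}\big(\cS\log x_i+\Gamma(\log u,\log x_i)\big)\\
&\ge\lambda_m\,u\,x_i^{m-2}(1-x_i)=\lambda_m(W_{m-1}-W_m).
\end{align*}
Lemma \ref{l:comp} yields $\P^s_x(X_i(t)=1)\ge u(x)\,\E[x_i^{K_t-1}]$. Dividing by $u(x)$ gives the lower bound. By \eqref{e:neutral}, this bound is the neutral value. \qed

\section{A general inequality for interlacing sequences}\label{s:inter}

By \eqref{e:u}, passing from $m$ islands to $m-1$ islands raises all the $t_i$ and $\tau_j$ to the power $m/(m-1)$. In this section, which is purely deterministic, we bound the effect of this operation.

\medskip
\noindent{\bf Notation.} Fix an integer $n\ge1$ and put $\theta=1/n$. Let $\mu=\sum_ip_i\delta_{t_i}$ be a probability measure with finitely many distinct atoms $t_i>0$ and masses $p_i>0$. Define the numbers $\tau_j$, which interlace the $t_i$, by
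\begin{equation}\label{e:pf}
\sum_i\frac{p_i}{\zeta-t_i}=\frac{\prod_j(\zeta-\tau_j)}{\prod_i(\zeta-t_i)}.
\end{equation}
Then $p_i=\prod_j(t_i-\tau_j)/\prod_{l\ne i}(t_i-t_l)$. Set
\[
\tilde p_i=\frac{\prod_j(t_i^{1+\theta}-\tau_j^{1+\theta})}{\prod_{l\ne i}(t_i^{1+\theta}-t_l^{1+\theta})}.
\]
The $\tilde p_i$ are the residues of a rational function equivalent to $1/\zeta$ at infinity, so they sum to $1$. Finally, let
\[
\kappa(r)=\frac{\log r}{r-1}\quad(r>0),\qquad\kappa(1)=1.
\]

\begin{prop}\label{p:inter}
For every nonempty set $I$ of indices,
\[
\tilde p_I^{\;n}\ \le\ p_I^{\,n+1}+p_I^{\,n-1}\sum_{i\in I,\ l\notin I}p_ip_l\,\kappa(t_l/t_i).
\]
\end{prop}

The proof needs two lemmas. The first one starts with an instance of the exponential representation of complete Bernstein functions \cite[Chapter 6]{SSV}.

\begin{lem}\label{l:nu}
Let $f(r)=\dfrac{r^{1+\theta}-1}{(1+\theta)(r-1)}$, with $f(1)=1$. There is a probability measure $\nu$ on $(0,\infty)$ such that for all $r>0$,
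\begin{equation}\label{e:nu}
\log f(r)=\theta\int\log\frac{c+r}{c+1}\,\nu(dc)
\qquad\text{and}\qquad
\int\frac{c+1}{c+r}\,\nu(dc)\le\kappa(r).
\end{equation}
\end{lem}

\begin{proof}
For $\theta=1$, the identity holds with $\nu=\delta_1$. Let $\theta<1$. Then $f$ is holomorphic and has no zero in $\mathbb C\setminus(-\infty,0]$. Its logarithm is bounded near $0$ and is $O(\log|z|)$ at infinity. On the upper side of the cut,
\[
f(-c+\mathrm i0)=\frac{1+c^{1+\theta}e^{\mathrm i\pi\theta}}{(1+\theta)(1+c)}\qquad c>0 .
\]
The argument of this number is $\pi\theta F(c)$, where $F$ increases continuously from $0$ to $1$. Cauchy's formula for $\log f(z)/((z-r)(z-1))$ on a keyhole contour gives
\[
\log f(r)=\theta\int_0^\infty\Big(\frac1{c+1}-\frac1{c+r}\Big)F(c)\,dc .
\]
Integration by parts gives the identity in \eqref{e:nu}, with $\nu=dF$.

Now let $\theta\in(0,1]$ and $r\ne1$. Differentiating the identity in $r$, we find
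\[
\int\frac{c+1}{c+r}\,\nu(dc)=1-\frac{(r-1)f'(r)}{\theta f(r)}
=\frac{1+\theta}{\theta}\,\frac{r^\theta-1}{r^{1+\theta}-1}=\frac{E(\theta)}{E(1+\theta)},
\]
where $E(a)=\int_0^1r^{av}\,dv$. The functions $v\mapsto r^{\theta v}$ and $v\mapsto r^v$ are monotone in the same direction. By Chebyshev's integral inequality, $E(\theta)E(1)\le E(1+\theta)$. Since $1/E(1)=\kappa(r)$, this proves the inequality. The case $r=1$ is trivial.
\end{proof}

For $t>0$ and any $\mu$ as above, define
\[
h_{t,\mu}(c)=\int\frac{c+1}{c+t'/t}\,\mu(dt'),\qquad
\rho(t,\mu)=\exp\Big(\theta\int\log h_{t,\mu}(c)\,\nu(dc)\Big).
\]
The function $h_{t,\mu}$ is bounded away from $0$ and $\infty$, so $\rho$ is well defined.

\begin{lem}\label{l:rho}
The following properties hold.
\begin{enumerate}
\item[(a)] $\tilde p_i=p_i\,\rho(t_i,\mu)$. In particular $\int\rho(t,\mu)\,\mu(dt)=1$ for every $\mu$.
\item[(b)] For fixed $t$, the map $\mu\mapsto\rho(t,\mu)$ is concave.
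\item[(c)] $\rho(t,\mu)^n\le\int\kappa(t'/t)\,\mu(dt')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $a^{1+\theta}-b^{1+\theta}=(1+\theta)a^\theta(a-b)f(b/a)$. The numerator and the denominator of $\tilde p_i$ have the same number of factors, so
\[
\frac{\tilde p_i}{p_i}=\frac{\prod_jf(\tau_j/t_i)}{\prod_{l\ne i}f(t_l/t_i)}
=\exp\Big(\theta\int\log\frac{\prod_j(ct_i+\tau_j)}{\prod_{l\ne i}(ct_i+t_l)}\,\nu(dc)\Big)
\]
by Lemma \ref{l:nu}. Evaluating \eqref{e:pf} at $\zeta=-ct_i$ shows that the ratio inside the logarithm equals $(c+1)t_i\sum_lp_l/(ct_i+t_l)=h_{t_i,\mu}(c)$.

(b) The geometric mean $\exp\int\log h\,d\nu$ is the infimum of $\int gh\,d\nu$ over positive functions $g$ with $\int\log g\,d\nu=0$. Since $h_{t,\mu}$ is linear in $\mu$, the function $\rho(t,\mu)^n$ is concave in $\mu$. So is its power $\theta\le1$.

(c) By Jensen's inequality, $\rho(t,\mu)^n\le\int h_{t,\mu}\,d\nu$. The inequality in \eqref{e:nu} concludes.
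\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inter}]
Write $P=p_I$. For $i\in I$, move all the mass of $I$ to the atom $t_i$:
\[
\mu_i=P\delta_{t_i}+\sum_{l\notin I}p_l\delta_{t_l},\qquad\text{so that}\qquad\mu=\sum_{i\in I}\frac{p_i}P\,\mu_i .
\]
We apply Lemma \ref{l:rho}(a) to $\mu$, then (b), and then (a) to each $\mu_i$:
\[
1-\tilde p_I=\sum_{l\notin I}p_l\,\rho(t_l,\mu)
\ \ge\ \sum_{i\in I}\frac{p_i}P\sum_{l\notin I}p_l\,\rho(t_l,\mu_i)
=\sum_{i\in I}\frac{p_i}P\big(1-P\rho(t_i,\mu_i)\big).
\]
That is, $\tilde p_I\le\sum_{i\in I}p_i\,\rho(t_i,\mu_i)$. By Jensen's inequality and Lemma \ref{l:rho}(c),
\[
\Big(\frac{\tilde p_I}P\Big)^n\le\sum_{i\in I}\frac{p_i}P\,\rho(t_i,\mu_i)^n
\le\sum_{i\in I}\frac{p_i}P\Big(P+\sum_{l\notin I}p_l\,\kappa(t_l/t_i)\Big).
\]
Multiplying by $P^n$ gives the result.
\end{proof}

\section{Proof of Theorems \ref{t:dual} and \ref{t:main}}\label{s:proof}

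\subsection{The drift of the island functions}
Fix a nonempty set $I\subset[N]$ and define
\[
W_m(x)=u_I(x,1/m)^m\qquad m\ge1.
\]
In this subsection we fix $m\ge2$ and an interior point $x$, and we write
\[
w=1/m,\qquad t_i=e^{2ws_i},\qquad\tau_j=e^{2w\xi_j},\qquad p_i=u_i(x,w),\qquad P=p_I.
\]

\begin{prop}\label{p:drift}
We have
\[
\cL^sW_m\ \ge\ \lambda_m\,P^{m-2}\sum_{i\in I,\ l\notin I}p_ip_l\,\kappa(t_l/t_i).
\]
\end{prop}

\begin{proof}
Proposition \ref{p:fix} gives $\cL^sP=(1-w)\cS P$. Since $m(1-w)=2w\lambda_m$,
\begin{equation}\label{e:LW}
\cL^sW_m=\lambda_mP^{m-2}\big(2wP\,\cS P+\Gamma(P,P)\big).
\end{equation}
We first compute the bracket. Set
\[
b_{ij}=\frac{\tau_j}{t_i-\tau_j}=\frac1{e^{2w(s_i-\xi_j)}-1},\qquad B_i=4w^2\sum_ja_jb_{ij}.
\]
By \eqref{e:u}, $\partial_jp_i=-2wb_{ij}p_i$. For $i\ne l$ we have $b_{ij}b_{lj}=(t_lb_{lj}-t_ib_{ij})/(t_i-t_l)$. Lemma \ref{l:gen} therefore gives
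\[
2w\,\cS p_i=p_iB_i,\qquad\Gamma(p_i,p_l)=-p_ip_l\,\frac{t_iB_i-t_lB_l}{t_i-t_l}\quad(i\ne l).
\]
Because $\sum_ip_i=1$, we have $\cS P=-\sum_{l\notin I}\cS p_l$ and $\Gamma(P,P)=-\sum_{i\in I,l\notin I}\Gamma(p_i,p_l)$. Hence
\begin{equation}\label{e:bracket}
2wP\,\cS P+\Gamma(P,P)=\sum_{i\in I,\ l\notin I}p_ip_l\;t_i\,\frac{B_i-B_l}{t_i-t_l}.
\end{equation}

We next bound the difference quotients. The function
\[
\ell(y)=\frac1{e^y-1}-\frac1y
\]
extends smoothly to $y=0$. It is increasing on $\R$, since $\ell'(y)=y^{-2}-(2\sinh(y/2))^{-2}>0$. By the first identity in \eqref{e:sums},
\[
B_i=\log t_i-2w\bar s+4w^2\sum_ja_j\,\ell\big(2w(s_i-\xi_j)\big).
\]
As the $a_j$ are positive, $B_i-\log t_i$ increases with $s_i$. Therefore
\[
t_i\,\frac{B_i-B_l}{t_i-t_l}\ \ge\ t_i\,\frac{\log t_i-\log t_l}{t_i-t_l}=\kappa(t_l/t_i).
\]
Substituting in \eqref{e:bracket} and \eqref{e:LW} completes the proof.
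\end{proof}

\subsection{Proof of Theorem \ref{t:dual}}
The case $I=\emptyset$ is trivial. Otherwise we check the hypotheses of Lemma \ref{l:comp} for the functions $W_m$. They are smooth and $\cL^sW_1=0$, by Proposition \ref{p:fix}.

Let $m\ge2$ and $n=m-1$. By \eqref{e:u}, the numbers $p_i$, $t_i$ and $\tau_j$ of the previous subsection satisfy \eqref{e:pf}. Since $(1+\theta)/m=1/n$, the same formula shows that $\tilde p_i=u_i(x,1/n)$. Proposition \ref{p:inter} thus reads
\[
W_{m-1}-W_m\ \le\ P^{m-2}\sum_{i\in I,\ l\notin I}p_ip_l\,\kappa(t_l/t_i).
\]
Together with Proposition \ref{p:drift}, this is \eqref{e:sub}.

It remains to identify the limit of $W_m$. If $x_I=1$, then $W_m(x)=1$ for all $m$. If $x_I<1$, then $u_I(x,1/m)\to x_I$ by \eqref{e:tv}, and so $W_m(x)\to0$. Hence $W_\infty$ is the indicator of $\{x_I=1\}$, and Lemma \ref{l:comp} gives the theorem. \qed

\subsection{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{ss:cor}
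From here on $s$ is again arbitrary. Let $I$ be a random subset of $[N]$, independent of $X$ and $K$, which contains each allele independently with probability $y$. Given $X$, the probability that $I$ contains all the alleles present at time $t$ is $y^{A_t}$. For $p\in\Delta$, set
\[
\Phi_m(p)=\E\big[p_I^{\,m}\big].
\]
Averaging Theorem \ref{t:dual} and \eqref{e:neutral} over $I$ gives
\[
\E^s_x\big[y^{A_t}\big]\ge\E\big[\Phi_{K_t}\big(u(x,1/K_t)\big)\big],\qquad
\E^0_{\mathbf e}\big[y^{A_t}\big]=\E\big[\Phi_{K_t}(\mathbf e)\big],
\]
where $u=(u_1,\ldots,u_N)$. The function $\Phi_m$ is convex and symmetric, so it is minimal at $\mathbf e$. Moreover $\Phi_m(\mathbf e)\ge y^m$ by Jensen's inequality. This proves Theorem \ref{t:main}.

For Corollary \ref{c:main}(1), divide the inequalities of Theorem \ref{t:main} by $y$ and let $y\downarrow0$. For (2), note that $\P^0_{\mathbf e}(T\le t)=\E[N^{1-K_t}]$ by \eqref{e:neutral}. Integrating (1) over $t$ then gives
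\[
\E^s_x[T]\le\sum_{m\ge2}\frac{1-N^{1-m}}{\lambda_m}=-2(N-1)\log(1-1/N)<\sum_{m\ge2}\frac1{\lambda_m}=2 .
\]
For (3), subtract each term of Theorem \ref{t:main} from $1$, divide by $1-y$ and let $y\uparrow1$. \qed

\end{document}
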